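# Counting codinv twice: a short proof of the recursions for rational $q,t$-Catalan series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky, Mazin and Vazirani found a recursion on binary words that computes the rational $q,t$-Catalan and Schröder series, and they matched it with the Hogancamp–Mellit recursion for torus link homology. We give a short, self-contained proof of their results, for all $M,N$, all admissible words and all $a$-degrees. The statistic codinv is a sum over the windows that begin with a $1$, and also a sum over the windows that end with a $0$. The first sum gives one recursion and the second gives the other. Setting $t=1$ and $a=0$ then determines the exact denominator of every series.

## 1. The theorem

Fix integers $M,N\ge1$, and put $L=M+N$, $d=\gcd(M,N)$ and $\mathbb N=\{0,1,2,\dots\}$.

**Invariant sets.** A set $\Delta\subseteq\mathbb N$ is *invariant* if $\mathbb N\setminus\Delta$ is finite, $\Delta+M\subseteq\Delta$ and $\Delta+N\subseteq\Delta$. Its *gaps* are the elements of $\mathbb N\setminus\Delta$. Its *generators* are the elements of $\Delta\setminus(\Delta+N)$. A *cogenerator* is a gap $k$ with $k+M,k+N\in\Delta$. Following [GMV], put

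$$
\begin{aligned}
\operatorname{area}(\Delta)&=\#\{\text{gaps}\},\\
\operatorname{codinv}(\Delta)&=\#\{(g,h): g\text{ a generator},\ h\text{ a gap},\ g\le h<g+M\},\\
\lambda_k(\Delta)&=\#\{\text{generators in }[k+N+1,\,k+L]\},\\
\operatorname{wt}(\Delta)&=q^{\operatorname{area}(\Delta)}\,t^{\operatorname{codinv}(\Delta)}\prod_{k\text{ cogenerator}}\bigl(1+at^{\lambda_k(\Delta)}\bigr).
\end{aligned}
$$

For a binary word $u=u_0\cdots u_{L-1}$, let $I_u$ be the set of invariant sets whose indicator sequence begins with $u$. Put

$$
P_u=\sum_{\Delta\in I_u}\operatorname{wt}(\Delta),\qquad
\lambda(u)=\sum_{i=0}^{M-1}(u_{i+N}-u_i),\qquad
u'=u_1\cdots u_{L-1}.
$$

A gap $h$ forces the nonnegative numbers among $h-M,h-2M,\dots$ to be gaps. Hence there are finitely many invariant sets of each area, and $P_u\in\mathbb Z[t,a][[q]]$. In [GMV] this series is called $\hat P_u$, and $P_u$ denotes its value at $a=0$.

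Call $u$ *admissible* if $I_u\ne\emptyset$. This holds exactly when $u_i\le u_{i+M}$ and $u_i\le u_{i+N}$ wherever these entries are defined. Indeed, $u111\cdots$ is then the indicator sequence of an invariant set, which we call $\Delta_u$.

**The Hogancamp–Mellit series.** Write $|x|$ for the number of $1$s in a binary word $x$. The series $R(q,t,a)$ of [HM] are indexed by pairs of binary words with equally many $1$s. We reverse the words, as in [GMV]. With $\ell=|x|$, the defining rules are

$$
\begin{aligned}
R_{1x,1y}&=(t^{\ell}+a)R_{x,y}, & R_{1x,0y}&=R_{x1,y},\\
R_{0x,0y}&=t^{-\ell}(R_{x1,y1}+qR_{x0,y0}),\qquad & R_{0x,1y}&=R_{x,y1},
\end{aligned}\tag{1}
$$

together with $R_{\emptyset,0^n}=R_{0^n,\emptyset}=\bigl(\frac{1+a}{1-q}\bigr)^n$ for $n\ge0$. Section 3.5 recalls why these rules terminate.

To an admissible word $u$ attach two words, each read in order of increasing $i$:

$$
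x(u)=(u_{i+N}:\ 0\le i<M,\ u_i=0),\qquad
y(u)=(u_{i+M}:\ 0\le i<N,\ u_i=0).
$$

Both contain $\sum_{i<L}u_i-\sum_{i<M}u_i-\sum_{i<N}u_i=\lambda(u)$ ones. Finally, let $e(u)\le d$ be the number of residue classes of positions modulo $d$ on which $u$ is identically $0$.

**Theorem.** *Let $u$ range over the admissible words.*

**(A) Recursion.** *We have $P_{1^L}=1$ and*

$$
P_u=\begin{cases}
q\,(P_{u'1}+P_{u'0}) & \text{if } u_0=u_M=u_N=0,\\
q\,P_{u'1} & \text{if } u_0=0,\ u_M\ne u_N,\\
q\,(1+at^{\lambda(u'1)})\,P_{u'1} & \text{if } u_0=0,\ u_M=u_N=1,\\
t^{\lambda(u)}P_{u'1} & \text{if } u_0=1.
\end{cases}
$$

*These equations have no other solution in $\mathbb Q(t,a)((q))$.*

**(B) Comparison.** *We have*

$$
P_u=q^{\operatorname{area}(\Delta_u)}\;t^{\operatorname{codinv}(\Delta_u)+\binom{\lambda(u)}2}\;R_{x(u),y(u)}(q,t^{-1},a).
$$

**(C) Denominator.** *The series $(1-q)^{e(u)}P_u$ is a polynomial in $\mathbb Z[q,t,a]$ that is not divisible by $1-q$.*

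## 2. Previous work and what is new

The Khovanov–Rozansky homology of the torus link $T(M,N)$ was computed by Elias and Hogancamp for $M=N$ [EH], by Hogancamp for $M\equiv0,\pm1\pmod N$ [H], by Mellit for $d=1$ [M], and by Hogancamp and Mellit in general [HM].

Parts (A) and (B) are due to Gorsky, Mazin and Vazirani [GMV]. Part (A) is in their Theorems 2.14, 2.19 and 5.7. Part (B) is their Theorem 4.13 and Corollary 5.10, in a different normalization (see Section 4). At $a=0$ they also show that each $P_u$ has a denominator $\prod_{i=1}^d(1-q^{\ell_i})$, and that $P_{0^L}$ has denominator $(1-q)^d$ (Theorem 2.19 and Corollary 4.22).

Later work extends these results. Wilson [W] lifts the recursion to symmetric functions by a similar case analysis. Caprau, González, Hogancamp and Mazin [CGHM] apply it to Coxeter knots. Kim and Oh [KO] prove a shuffle theorem for torus links. The simplest earlier proof of the full statement that I know is the original one.

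The contribution of this note is a simpler proof. It rests on two short lemmas and removes the following parts of the original argument.

| Step | In [GMV] | Here |
|---|---|---|
| Uniqueness | A periodicity lemma, then an induction that finds and solves the cycles of the recursion (2.18, 2.19) | Reduction modulo $q$ (Lemma 2) |
| Second recursion | A three-letter alphabet and two modified statistics, tracked case by case under a shift (4.3–4.10) | Counting the pairs $(g,h)$ by $h$ (Lemma 1) |
| Equality with $R$ | A partial order and a second induction with cycles (4.11–4.13) | Lemma 2 again |
| The exponent $d$ | Counting the cycles met by the recursion | Setting $t=1$, $a=0$ |
| The variable $a$ | A second pass through the argument (Section 5) | Included throughout |

Part (C) also sharpens the denominator statements of [GMV], since it gives the exact denominator for every $u$.

Several ingredients are borrowed. The sliding window, the factor $t^{\binom{\lambda}{2}}$ and the termination argument for (1) come from [GMV]. For $d=1$, a Dyck path counterpart of the second formula in Lemma 1 appears in [M, §3.1]. The splitting of an invariant set into residue classes is used in [GMV17]. Lemma 2 is a form of the standard transfer-matrix method. No result of these papers is assumed in the proof.

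## 3. The proof

### 3.1. Counting codinv twice

Let $(s_i)_{i\in\mathbb Z}$ be the indicator sequence of an invariant set $\Delta$, so that $s_i=0$ for $i<0$. Its *windows* are the words $W_k=s_k\cdots s_{k+L-1}$ for $k\in\mathbb Z$.

**Lemma 1.** *We have $\lambda_k(\Delta)=\lambda(W_{k+1})$ and*

$$
\operatorname{codinv}(\Delta)=\sum_{k\in\Delta}\lambda(W_k)=\sum_{h\text{ gap}}\lambda(W_{h-L+1}).
$$

*Proof.* We read $\lambda(W_k)=\sum_{i=k}^{k+M-1}(s_{i+N}-s_i)$ in two ways.

For $k\ge0$ it equals $\gamma_k-\gamma_{k+N}$, where $\gamma_k$ is the number of gaps in $[k,k+M-1]$. Since $\gamma_k=0$ for large $k$,

$$
\operatorname{codinv}(\Delta)=\sum_{g\in\Delta\setminus(\Delta+N)}\gamma_g=\sum_{k\in\Delta}(\gamma_k-\gamma_{k+N})=\sum_{k\in\Delta}\lambda(W_k).
$$

Next, $s_{i+N}-s_i$ is $1$ if $i+N$ is a generator and $0$ otherwise. So for every $k\in\mathbb Z$, the number $\lambda(W_k)$ counts the generators in $[k+N,k+L-1]$. This gives $\lambda_k(\Delta)=\lambda(W_{k+1})$. It also shows that $\lambda(W_{h-L+1})$ counts the generators $g$ with $g\le h<g+M$. Summing over the gaps $h$ gives the second formula. $\square$

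### 3.2. Invariant sets are walks

Form a directed graph on the admissible words, with an edge $u\to u'b$ whenever $b\in\{0,1\}$ and $u'b$ is admissible. The choice $b=1$ is always allowed. The choice $b=0$ is allowed exactly when $u_M=u_N=0$, and in that case $u_0=0$ too.

Each invariance condition $s_i\le s_{i+M}$ or $s_i\le s_{i+N}$ lies inside one window. Therefore $\Delta\mapsto(W_0,W_1,\dots)$ is a bijection from $I_u$ to the set of infinite walks from $u$ that eventually stay at $1^L$.

**Lemma 2.** *Give each edge a weight $w(u,v)\in\mathbb Z[q,t,a]$. Suppose that $w(1^L,1^L)=1$ and that $q$ divides $w(u,v)$ whenever $v$ ends in $0$. Then the system*

$$
X_{1^L}=1,\qquad X_u=\sum_{u\to v}w(u,v)X_v\tag{2}
$$

*has exactly one solution in $\mathbb Q(t,a)((q))$, namely*

$$
X_u=\sum_{\Delta\in I_u}\ \prod_{k\ge0}w(W_k,W_{k+1}).
$$

*Proof.* In each product almost all factors are $1$, and every gap $h\ge L$ contributes a factor divisible by $q$. So the sum is a well-defined power series. Splitting off the first edge of each walk gives the recursion in (2), and $I_{1^L}=\{\mathbb N\}$ gives the initial value.

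Suppose that two solutions have a nonzero difference $D$. Multiply $D$ by a power of $q$ so that all $D_u$ are power series and some $D_u$ is not divisible by $q$. Modulo $q$ we have $D_u\equiv w(u,u'1)D_{u'1}$. But $L$ steps $u\mapsto u'1$ lead from any word to $1^L$, and $D_{1^L}=0$. So $q$ divides every $D_u$, a contradiction. $\square$

In both applications the variable $a$ enters through the same factor. For an edge $u\to v$, put

$$
c(u,v)=\begin{cases}1+at^{\lambda(v)}&\text{if }u_0=0\text{ and }u_M=u_N=1,\\ 1&\text{otherwise.}\end{cases}
$$

By Lemma 1, the product of $c$ along the walk of $\Delta$ is the cogenerator product in $\operatorname{wt}(\Delta)$.

### 3.3. Proof of (A): weigh the letter that leaves the window

Take

$$
w(u,v)=c(u,v)\cdot\begin{cases}q&\text{if $u$ begins with }0,\\ t^{\lambda(u)}&\text{if $u$ begins with }1.\end{cases}
$$

Lemma 2 applies, because $\lambda(1^L)=0$ and because $v$ can end in $0$ only if $u$ begins with $0$. By the first formula for codinv, the walk of $\Delta$ has weight $\operatorname{wt}(\Delta)$. So $(P_u)$ is the unique solution of (2). For these weights, (2) is the system in (A). $\square$

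### 3.4. Proof of (B): weigh the letter that enters the window

Now take

$$
w(u,v)=c(u,v)\cdot\begin{cases}qt^{\lambda(v)}&\text{if $v$ ends with }0,\\ 1&\text{if $v$ ends with }1,\end{cases}
$$

and let $(F_u)$ be the solution of (2) given by Lemma 2. The second formula for codinv says that

$$
q^{\operatorname{area}(\Delta)}t^{\operatorname{codinv}(\Delta)}=\prod_{h\text{ gap}}qt^{\lambda(W_{h-L+1})}.
$$

The walk of $\Delta\in I_u$ collects the cogenerator product and exactly those factors above with $h\ge L$. The factors with $h<L$ depend only on $u$, and they form the whole product for $\Delta_u$. Hence

$$
P_u=q^{\operatorname{area}(\Delta_u)}\,t^{\operatorname{codinv}(\Delta_u)}F_u.\tag{3}
$$

Put $S_{x,y}=t^{\binom{|x|}2}R_{x,y}(q,t^{-1},a)$. Since $\binom{\ell+1}2=\binom\ell2+\ell$, the rules (1) become

$$
\begin{aligned}
S_{1x,1y}&=(1+at^{|x|})S_{x,y}, & S_{1x,0y}&=S_{x1,y},\\
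S_{0x,0y}&=S_{x1,y1}+qt^{|x|}S_{x0,y0},\qquad & S_{0x,1y}&=S_{x,y1}.
\end{aligned}\tag{4}
$$

Consider an edge $u\to v=u'b$, and set $u_L=b$. By definition,

$$
x(v)=(u_{i+N}:\ 1\le i\le M,\ u_i=0),\qquad y(v)=(u_{i+M}:\ 1\le i\le N,\ u_i=0).
$$

Thus, if $u_0=0$, the words $x(u)$ and $y(u)$ lose their first letters $u_N$ and $u_M$. The letter $b$ is appended to the first word if $u_M=0$, and to the second if $u_N=0$. Using $\lambda(v)=|x(v)|$, we can list all the edges.

| $(u_0,u_N,u_M)$ | $b$ | words of $u$ | words of $v$ | $w(u,v)$ |
|---|---|---|---|---|
| $(1,1,1)$ | $1$ | $(x,y)$ | $(x,y)$ | $1$ |
| $(0,1,1)$ | $1$ | $(1x,1y)$ | $(x,y)$ | $1+at^{\lvert x\rvert}$ |
| $(0,1,0)$ | $1$ | $(1x,0y)$ | $(x1,y)$ | $1$ |
| $(0,0,1)$ | $1$ | $(0x,1y)$ | $(x,y1)$ | $1$ |
| $(0,0,0)$ | $1$ | $(0x,0y)$ | $(x1,y1)$ | $1$ |
| $(0,0,0)$ | $0$ | $(0x,0y)$ | $(x0,y0)$ | $qt^{\lvert x\rvert}$ |

Substitute $X_u=S_{x(u),y(u)}$ into (2). The first row gives a tautology, the other rows give exactly the rules (4), and $X_{1^L}=S_{\emptyset,\emptyset}=1$. By uniqueness, $F_u=S_{x(u),y(u)}$. Together with (3), this is (B). $\square$

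### 3.5. Proof of (C): set $t=1$ and $a=0$

When $\ell=0$ we have $(0x,0y)=(x0,y0)$, so the rule for $R_{0x,0y}$ in (1) reads $R_{0x,0y}=R_{x1,y1}/(1-q)$. With this reading, every rule lowers the triple

$$
(\text{total length},\ \text{total number of $0$s},\ \text{number of leading $0$s of the first word})
$$

in lexicographic order. So the rules terminate, and each $R_{x,y}$ is a nonempty finite sum of products of the factors $q$, $t^{-1}$, $t^\ell+a$ and $(1-q)^{-1}$.

By (B), $P_u$ is therefore a finite sum $\sum_j f_j/(1-q)^{r_j}$, with $f_j\in\mathbb Z[q,t^{\pm1},a]$ and $f_j(1,1,0)=1$. Let $r=\max_j r_j$. Then $(1-q)^rP_u$ lies in $\mathbb Z[q,t,a]$, because $P_u$ contains no negative power of $t$. Its value at $(q,t,a)=(1,1,0)$ is positive. So it is not divisible by $1-q$, and $r$ is the order of the pole at $q=1$ of

$$
P_u(q,1,0)=\sum_{\Delta\in I_u}q^{\operatorname{area}(\Delta)}.
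$$

Invariance never relates different residue classes modulo $d$. Hence this series is a product of $d$ factors. The factor for $0\le i<d$ counts the possible sets $\Delta\cap(i+d\mathbb N)$ by their number of gaps in that class. Every large multiple of $d$ lies in $M\mathbb N+N\mathbb N$, so only finitely many of these sets have a given least element.

* If $u$ has a $1$ in class $i$, the least element is prescribed. The factor is then a nonzero polynomial with nonnegative coefficients.
* Otherwise, the possible sets are the translates by $0,d,2d,\dots$ of those with least element $L+i$. Each translation by $d$ adds one gap. The factor is then such a polynomial divided by $1-q$.

Thus $r=e(u)$. $\square$

## 4. The statements in their original form

**The series $\hat Q_u$.** In [GMV] the comparison is stated as $\hat Q_u=R_{x(u),y(u)}$, with $\times$ in place of $1$ and with our two words denoted $\phi(\mathbf v),\phi(\mathbf w)$. Here

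$$
\hat Q_u=\sum_{\Delta\in I_u}q^{\operatorname{area}'(\Delta)}t^{-\operatorname{codinv}'(\Delta)}\prod_{k\text{ cogenerator}}\bigl(1+at^{-\lambda_k(\Delta)}\bigr).
$$

The statistic $\operatorname{area}'$ counts the gaps $h\ge L$. The statistic $\operatorname{codinv}'$ counts the codinv pairs $(g,h)$ with $h\ge L$ and subtracts $\binom{\lambda(u)}2$. So $\hat Q_u(q,t^{-1},a)=t^{-\binom{\lambda(u)}2}F_u$, and their statement is precisely the identity $F_u=S_{x(u),y(u)}$ of Section 3.4. Their recursion for $\hat Q$ (Theorems 4.10 and 5.9) follows from this identity and (1).

**Catalan series.** Put $\delta=(MN-M-N+d)/2$. The rational $q,t$-Catalan series is

$$
c_{M,N}(q,t)=(1-q)\sum_{\Delta\text{ invariant}}q^{\operatorname{area}(\Delta)}t^{\delta-\operatorname{codinv}(\Delta)}.
$$

Translation by $L$ is a bijection from the set of all invariant sets to $I_{0^L}$. It preserves codinv and adds $L$ to the area. For $u=0^L$ we have $\operatorname{area}(\Delta_u)=L$, $\operatorname{codinv}(\Delta_u)=\lambda(u)=0$ and $e(u)=d$. So (B) gives

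$$
c_{M,N}(q,t)=(1-q)\,q^{-L}t^{\delta}\,P_{0^L}(q,t^{-1},0)=(1-q)\,t^{\delta}\,R_{0^M,0^N}(q,t,0).
$$

By (C), $(1-q)^{d-1}c_{M,N}$ is a polynomial in $q$, and no smaller power of $1-q$ suffices.

**Link homology.** Hogancamp and Mellit [HM] prove that, in their normalization, the triply graded Khovanov–Rozansky homology of $T(M,N)$ is free over $\mathbb Z$ of graded rank $R_{0^M,0^N}(q,t,a)$. As in [GMV], this topological theorem is quoted, and it is used only here. By (B), the graded rank equals $q^{-L}P_{0^L}(q,t^{-1},a)$. Its $a=0$ part is $t^{-\delta}c_{M,N}(q,t)/(1-q)$.

## References

[CGHM] C. Caprau, N. González, M. Hogancamp, M. Mazin, *Khovanov–Rozansky homology of Coxeter knots and Schröder polynomials for paths under any line*, arXiv:2407.18123.

[EH] B. Elias, M. Hogancamp, *On the computation of torus link homology*, Compos. Math. 155 (2019); arXiv:1603.00407.

[GMV17] E. Gorsky, M. Mazin, M. Vazirani, *Rational Dyck paths in the non relatively prime case*, Electron. J. Combin. 24 (2017); arXiv:1703.02668.

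[GMV] E. Gorsky, M. Mazin, M. Vazirani, *Recursions for rational $q,t$-Catalan numbers*, J. Combin. Theory Ser. A 173 (2020), 105237; arXiv:1908.11763. Statement numbers refer to the arXiv version.

[H] M. Hogancamp, *Khovanov–Rozansky homology and higher Catalan sequences*, arXiv:1704.01562.

[HM] M. Hogancamp, A. Mellit, *Torus link homology*, arXiv:1909.00418.

[KO] D. Kim, J. Oh, *Shuffle theorem for torus link homology*, arXiv:2602.06338.

[M] A. Mellit, *Homology of torus knots*, Geom. Topol. 26 (2022); arXiv:1704.07630.

[W] A. Wilson, *A symmetric function lift of torus link homology*, arXiv:2206.00075.
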